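\documentclass[11pt,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\A}{\mathcal A}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Offer}{\mathsf{Offer}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Pun}{\mathsf{Punish}}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The Optimal Revenue Guarantee for Patient Repeated Sales with Heterogeneous Buyer Sophistication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Optimal Revenue Guarantee for Patient Repeated Sales}
\institute{}
\maketitle

\begin{abstract}
A seller without commitment power repeatedly offers a non-durable good to one buyer. With probability $\mu$ the buyer is forward-looking (``sophisticated'') and has value distribution $F^S$. Otherwise the buyer is myopic (``naive''). Patel, Pountourakis, and Taggart identify a family of equilibria in which the seller earns at least the larger of two amounts: the optimal revenue $(1-\mu)\Rev^N$ from the naive buyers, and one round of monopoly revenue multiplied by the discount factor $\delta$.

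We find the optimal guarantee for this family as $\delta\to1$. For all continuous distributions with support $[0,1]$, every equilibrium in the family earns at least
\[
(1-\mu)\Rev^N+\mu\int_0^1\ln\frac{1}{F^S(v)}\,dv-o(1)
\]
when the integral is finite. The integral exceeds one round of \emph{full surplus}, and can exceed the monopoly revenue by any factor. The proof needs only one of the three conditions defining the family. For densities bounded above and below, we construct equilibria that satisfy all three conditions and attain the bound up to an additive $o(1)$. Hence the family guarantees no fraction of the commitment revenue that is independent of $\delta$. Its best equilibria, in contrast, approach the full commitment revenue as $\delta,\mu\to1$. Finally, we show that the one remaining condition cannot be dropped.
\end{abstract}

\section{Introduction}

A seller who remembers a customer's purchases can use them to set that customer's future prices. A customer who understands this has a reason to turn down good offers. When the seller cannot commit to a pricing rule, such demand reduction can remove all of her revenue: the infinitely repeated game has an equilibrium in which the good is always free \cite{dps19,ilpt17}.

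Patel, Pountourakis, and Taggart \cite{ppt25} observe that this equilibrium disappears if the buyer may be naive, that is, may buy whenever the price is below his value. They go on to bound the revenue of a natural family of equilibria, in which prices stay within the range of values that a naive buyer could have. Their bound survives as naive buyers become rare. It is then a $\delta(1-\delta)$ fraction of the revenue available with commitment, where $\delta$ is the discount factor.

This fraction is small when the players are patient, which is the case of most interest for long relationships. Is the loss a feature of the game or of the analysis? What is the true guarantee, and which hypotheses does it need? The family is also only shown in \cite{ppt25} to be nonempty for a three-point example, although the guarantee is aimed at continuous and finely spaced distributions. This paper addresses these questions.

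\subsection{Model and Contributions}

We use the infinite-horizon model of \cite{ppt25}. The buyer is sophisticated with probability $\mu<1$ and naive otherwise. His value is drawn once, from $F^S$ or $F^N$ respectively, and $F$ is the unconditional distribution. Let $\Rev^N$ be the optimal discounted revenue from a buyer known to be naive.

The long-horizon theorem of \cite[Section 5.2]{ppt25} concerns perfect Bayesian equilibria (PBE) that meet three conditions. The buyer uses threshold strategies, prices are \emph{naive-justified}, and revenue is \emph{above baseline} (see Section~\ref{sec:prelim}). Together with its corollary, the theorem bounds the seller's total discounted revenue by
\begin{equation}\label{eq:old}
\Rev\ \ge\ \max\Big\{(1-\mu)\Rev^N,\ \ \delta\max_t\, t(1-F(t))\Big\}.
\end{equation}
Our results are in terms of the quantity
\[
\Phi=\int_0^1\ln\frac1{F^S(v)}\,dv=\int_0^1\frac{v}{F^S(v)}\,dF^S(v).
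\]
Since $\ln(1/y)>1-y$ on $(0,1)$, $\Phi$ exceeds the mean of $F^S$. The mean is at least the monopoly revenue $R^*=\max_t t(1-F^S(t))$, and near equal-revenue distributions it is larger by an unbounded factor. For uniform values, $\Phi=1$ and $R^*=1/4$.

\paragraph{Results: Revenue Guarantee.}
For every $\delta$, we give a sequence of bounds whose first member corresponds to the second term of \eqref{eq:old} (Theorem~\ref{thm:chain}). As $\delta\to1$, these lead to
\begin{equation}\label{eq:new}
\Rev\ \ge\ (1-\mu)\Rev^N+\mu\Phi-o(1),
\end{equation}
uniformly in $\mu$ (Theorem~\ref{thm:sum}, which also covers $\Phi=\infty$). The maximum in \eqref{eq:old} becomes a sum, and the monopoly revenue is replaced by $\Phi$. Both theorems need only naive-justified prices.

\paragraph{Results: Matching Equilibria.}
Suppose the densities are bounded above and below and $\mu$ is bounded away from $0$. For all large $\delta$, we construct a PBE that meets all three conditions and attains \eqref{eq:new} (Theorem~\ref{thm:tight}). This determines the lowest revenue in the family up to an additive $o(1)$, in a game whose surplus is of order $1/(1-\delta)$. If $1-\mu=o(1-\delta)$, the optimal approximation ratio is therefore $(1+o(1))(1-\delta)\Phi/R^*$ for each such distribution. The same construction gives another equilibrium in the family that earns a $1-O(2-\delta-\mu)$ fraction of the commitment revenue (Theorem~\ref{thm:best}).

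\paragraph{Results: The Remaining Hypothesis.}
Our proofs, like the proof of \eqref{eq:old}, apply the bounds on prices to all later rounds of equilibrium play. We show that this matters. If the bounds apply to the current round only, equilibrium revenue can be arbitrarily close to zero, even under the other two conditions (Theorem~\ref{thm:weak}).

\subsection{Related Work}

Repeated sales without commitment go back to Hart and Tirole \cite{ht88} and Schmidt \cite{s93}. Devanur, Peres, and Sivan \cite{dps19} give the zero-revenue equilibrium. We borrow its device of treating an unexpected decision as evidence of the highest value. Immorlica et al.\ \cite{ilpt17} show that almost any revenue can arise with one fully sophisticated buyer, and that natural refinements select zero revenue.

The closest work is \cite{ppt25}, and we know of no later improvement of \eqref{eq:old}. The deviation in which the seller posts two nearly equal prices is theirs. Their analysis allows for the good to be free after both prices are rejected. Ours applies the revenue guarantee again at that point, which makes rejection less attractive. We also follow their two-round analysis in letting the seller mix to make a threshold type indifferent. Price search against a myopic buyer is studied by Kleinberg and Leighton \cite{kl03}.

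Our constructions draw on the theory of durable goods monopoly \cite{c72,gsw86}. Ausubel and Deneckere \cite{ad89} sustain slowly falling prices, and nearly the monopoly profit, by the threat of a low-revenue equilibrium. This result is carried over in \cite{dps19} to repeated sales in which the seller can commit not to raise prices after a purchase. We use price paths of the same kind. Our seller has no such commitment power, and is also tempted to search among the naive buyers. Our lowest-revenue equilibrium punishes deviations by restarting itself, in the manner of Abreu \cite{a88}.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Game Description.}
Throughout, $\mu,\delta\in(0,1)$, and $F^S$ and $F^N$ are atomless with support $[0,1]$. In each round the seller posts a price $p\ge0$. If the buyer accepts, the seller gets $p$ and the buyer gets $v-p$. Otherwise both get $0$. Round $i$ has weight $\delta^{i-1}$. A naive buyer accepts exactly when $v\ge p$. We write $\Rev$ for the seller's expected total discounted revenue.

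\paragraph{Equilibrium.}
In a PBE, the seller and every sophisticated type act optimally after every history. The seller's belief follows Bayes' rule after every decision that has positive probability given the posted price, and is unrestricted otherwise. In a \emph{threshold} PBE, after every history and price, the sophisticated types who accept are those at or above some threshold.

\paragraph{Histories.}
Given a history, let $\ell$ be the largest of $0$ and the accepted prices, and let $h$ be the smallest of $1$ and the rejected prices. The history is \emph{live} if $\ell<h$. Naive buyers then have positive probability, and the support of their values is the \emph{range} $[\ell,h]$. A history is \emph{interior} if each of its prices lay strictly inside the range at the time. The following two conditions come from \cite{ppt25}.

\begin{property}[Naive-Justified Prices]\label{p:a}
If the seller follows her equilibrium strategy from a live history with range $[\ell,h]$, then all prices she goes on to post lie in $[\ell,h]$, whatever the buyer does.
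\end{property}

\begin{property}[Revenue Above Baseline]\label{p:b}
At a live history with range $[\ell,h]$, the seller's expected continuation revenue is at least $\ell/(1-\delta)$.
\end{property}

In \cite{ppt25}, Property~\ref{p:a} is worded for the current price, and the proof of \eqref{eq:old} applies its upper bound to all later prices. The two readings differ only if the seller posts an endpoint of the range and the response rules out naive buyers. We return to this in Section~\ref{sec:discussion}. Call a PBE \emph{admissible} if it satisfies Property~\ref{p:a}, or if it satisfies Property~\ref{p:b} and just the upper bound in Property~\ref{p:a}. The second alternative is what the proof of \eqref{eq:old} invokes.

\subsection{Normalized Payoffs and Price Search}

Let $\eta=1-\delta$. In proofs, all payoffs other than $\Rev$ and $\Rev^N$ are multiplied by $\eta$, so that paying $p$ forever counts as a payment of $p$. Revenue at a history is weighted by the prior mass of the types who respond to its prices with its decisions. Let $G=\mu F^S$, and let $\nu$ be the measure of the naive types, with distribution function $(1-\mu)F^N$.

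A \emph{policy} assigns a price to each finite sequence of decisions. It is \emph{confined} to $[\ell,h]$ if each price lies in the current interval. This interval starts as $[\ell,h]$, and an acceptance (rejection) moves its lower (upper) endpoint to the price. Let $V(\ell,h,m)$ be the highest revenue of a policy against the naive types in $[\ell,h)$ together with a mass $m$ of price takers with value $h$. Put $V(h,h,m)=hm$ and $V(h)=V(0,h,0)$, so that $\Rev^N=V(1)/\eta$.

Confined policies suffice, since a price outside the current interval reveals nothing and can be replaced by the lower endpoint. Describe a confined policy by the relative position in $[0,1]$ of each of its prices. These descriptions form a compact product space, on which revenue is continuous by dominated convergence. So an optimal confined policy exists, and policies that never post an endpoint come arbitrarily close to it. From now on, optimal policies are understood to be confined. For $q\in(\ell,h]$,
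\begin{equation}\label{eq:bellman}
\eta q\big(\nu[q,h)+m\big)+\delta V(q,h,m)+\delta V(\ell,q,0)\ \le\ V(\ell,h,m),
\end{equation}
and an optimal policy remains optimal after any decision of positive mass.

The \emph{regret} on a price taker is his value minus his payment. \emph{Bisection} posts the midpoint of the current interval for $j=\lceil2\log_2(1/\eta)\rceil$ rounds, and then the lower endpoint forever. Its regret on a value $v\in[\ell,h]$ is at most
\begin{equation}\label{eq:bisect}
j\eta v+\eta^2h\ \le\ \rho h,\qquad\text{where }\rho=(j+1)\eta .
\end{equation}

\section{Revenue Guarantee}\label{sec:lower}

Fix an admissible PBE, and let $Y(H)$ be the seller's equilibrium continuation revenue at a live history $H$. Section~\ref{sec:lowerbasic} bounds $Y$, first after a sale and then before any sale. Section~\ref{sec:lowermain} derives the guarantees.

\subsection{Basic Structural Results}\label{sec:lowerbasic}

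The first lemma lets us do without Property~\ref{p:b}.

\begin{lemma}\label{lem:floor}
Let $H$ be an interior history with range $[\ell,h]$, naive mass $n$, and sophisticated mass $m$. Then
\[
Y(H)\ge\ell(n+\delta m)\qquad\text{and}\qquad Y(H)\ge\ell\big(m-\Pr[\ell\le v\le\ell+(h-\ell)/\eta]\big),
\]
where the probability is under the prior.
\end{lemma}

\begin{proof}
Both bounds follow at once from Property~\ref{p:b}, so assume Property~\ref{p:a} and $\ell>0$. No sophisticated type below $\ell$ reaches $H$, because accepting $\ell$ would give him a loss and no later gain.

After $H$, accepting forever gives type $v\ge\ell$ at least $v-h$, and a rejection gives at most $\delta(v-\ell)$. So sophisticated types above $\ell+(h-\ell)/\eta$ always accept, and pay at least $\ell$. This is the second bound.

For the first, take a small $\zeta>0$. Let the seller post strictly increasing prices in $(\ell,\ell+\zeta)$ until one is rejected, and then return to equilibrium play. Naive types above $\ell+\zeta$ never reject. By the previous paragraph, sophisticated types above $\ell+\zeta/\eta$ reject at most once. These two groups pay at least $\ell$ and $\delta\ell$ respectively. Let $\zeta\to0$. \qed
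\end{proof}

Now fix $0<t_1<\dots<t_k<t_{k+1}=1$. Put $m_i=G(t_i)$ and $e=(1-\mu)k\eta F^N(k\eta)$. Note that $e$ bounds the revenue from naive types below $k\eta$. Define prices $p_i$ and affine functions $L_i$ by $p_0=0$, $L_0=0$, $p_1=\eta t_1$, and
\[
L_i(m)=\delta(p_im-\eta t_im_i)\quad(1\le i\le k),\qquad
p_i=\eta t_i+\delta\,\frac{L_{i-1}(m_i)-e}{m_i}\quad(2\le i\le k).
\]
Since $p_i\le\eta t_i+\delta^2p_{i-1}$, we have $p_i\le i\eta$ and $p_i<1$. The price $p_i$ has two parts. The first is the value to type $t_i$ of one round of consumption. The second is a lower bound on what he would pay later if he rejected.

\begin{lemma}\label{lem:affine}
Let $0\le i\le k$. If $H$ is an interior history with sophisticated mass $m$ and range $[0,h]$, where $h>\max(p_0,\dots,p_i)$, then $Y(H)\ge L_i(m)$.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ is trivial. If $p_i\le p_{i'}$ for some $i'<i$, then $L_i(m)\le L_{i'}(m)$ and we are done. Otherwise, take $\zeta>0$ so small that $p_i-\zeta$ exceeds $p_0,\dots,p_{i-1}$. Let the seller post $p_i$, follow a rejection with $p_i-\zeta$, and otherwise play as in equilibrium. Let $H'$ be the history after two rejections, and $m'$ its sophisticated mass.

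We first show that $m'\le m_i$. Let $P(v)$ and $X(v)$ be the expected payment and discounted quantity of sophisticated type $v$ from $H'$ on. For $u<v$, type $u$ does not gain by imitating $v$, nor $v$ by imitating $u$. Hence $X(v)\ge X(u)$ and $P(v)-P(u)\ge u(X(v)-X(u))\ge0$.

A buyer who accepts $p_i-\zeta$ can secure $v-p_i$, by the upper bound in Property~\ref{p:a}. So each sophisticated type $v$ that reaches $H'$ has $v-p_i\le\delta(v-P(v))$, that is,
\[
\delta P(v)\le p_i-\eta v .
\]
Suppose $m'>m_i$. Then some type above $t_i$ reaches $H'$. As $P$ is nondecreasing, $\delta P(u)<p_i-\eta t_i$ for every type $u$ that reaches $H'$. For $i=1$ this contradicts $P\ge0$. For $i\ge2$, naive types pay at most $e$ after $H'$, so
\[
Y(H')-e\ <\ \frac{m'}{m_i}\big(L_{i-1}(m_i)-e\big)\ \le\ L_{i-1}(m')-e .
\]
The last step uses $L_{i-1}(0)-e\le0$. This contradicts the induction hypothesis, so $m'\le m_i$.

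We now add up the revenue. By the first bound of Lemma~\ref{lem:floor}, acceptance of the first price yields at least $(\eta+\delta^2)p_i\ge\delta p_i$ per unit of sophisticated mass. By the second bound, acceptance of the second price yields $\delta p_i$ per unit, up to a total error that vanishes as $\zeta\to0$. Up to this error,
\[
Y(H)\ \ge\ \delta p_i(m-m')+\delta^2L_{i-1}(m')\ \ge\ \delta p_i(m-m_i)+\delta^2L_{i-1}(m_i)\ \ge\ L_i(m).
\]
The second inequality uses $m'\le m_i$ and $\delta p_i\ge\delta^3p_{i-1}$. The third uses the definition of $p_i$. Let $\zeta\to0$. \qed
\end{proof}

\subsection{Main Results}\label{sec:lowermain}

Our first guarantee holds at every discount factor.

\begin{theorem}\label{thm:chain}
For all $0<t_1<\dots<t_k<t_{k+1}=1$, every admissible PBE satisfies
\[
\Rev\ \ge\ \mu\sum_{i=1}^k\delta^{2(k-i)+1}\,t_i\Big(1-\frac{F^S(t_i)}{F^S(t_{i+1})}\Big)\ -\ k(k-1)(1-\mu)\frac{F^N(k\eta)}{F^S(t_1)} .
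\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:affine} at the empty history gives $\Rev\ge L_k(\mu)/\eta$. Put $y_i=L_i(m_{i+1})/m_{i+1}$. By the definitions,
\[
y_i=\delta\eta t_i(1-m_i/m_{i+1})+\delta^2(y_{i-1}-e/m_i),
\]
where the last term is absent for $i=1$. Unrolling this recursion shows that $L_k(\mu)/\eta=\mu y_k/\eta$ is at least the stated bound. \qed
\end{proof}

For $k=1$ the bound is $\mu\delta t_1(1-F^S(t_1))$. Counting also the naive buyers who accept $p_1$ adds $(1-\mu)t_1(1-F^N(\eta t_1))$, which recovers the second term of \eqref{eq:old}. Each further point placed below $t_1$ adds a positive term to the sum. So for each $\delta$ and each pair of distributions, the theorem is strictly stronger than \eqref{eq:old} once $\mu$ is near $1$.

\paragraph{Linear Demand.}
Let $F^S$ be uniform, and take $t_i=(1+\sqrt{1-\delta^2})^{i-k-1}$. Letting $\mu\to1$ and then $k\to\infty$, the guarantee becomes $\delta/(1+\sqrt{1-\delta^2})^2$, compared with $\delta/4$ from \eqref{eq:old}. At $\delta=0.9$ these are about $0.437$ and $0.225$.

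\medskip
A patient seller can collect this revenue on top of nearly all of the naive revenue.

\begin{theorem}\label{thm:sum}
Fix $F^S$, $F^N$, $x<\Phi$, and $\epsilon>0$. There is $\delta_0<1$ such that for all $\delta\ge\delta_0$ and all $\mu\in(0,1)$, every admissible PBE satisfies
\[
\Rev\ \ge\ (1-\mu)\Rev^N+\mu x-\epsilon .
\]
\end{theorem}

\begin{proof}
The expression $\sum_it_i(1-F^S(t_i)/F^S(t_{i+1}))$ tends to $\int_{t_1}^1v\,dF^S/F^S$ as the partition of $[t_1,1]$ is refined. So we can fix points $t_i$ for which it exceeds $x$. By the proof of Theorem~\ref{thm:chain}, $L_k(\mu)\ge\eta\mu x-o(\eta)$. Here and below, the error terms are uniform in $\mu$.

Let $c=k\eta$ and $J=\lceil\eta^{-1/2}\rceil$. Take a policy $\pi$ confined to $[c,1]$ that never posts an endpoint and earns at least $V(c,1,0)-\eta^2$ from naive types in $[c,1)$. The seller deviates as follows. She follows $\pi$ until the $J$th rejection. She then bisects the current interval of $\pi$ for $j$ rounds, and returns to equilibrium play. All histories up to her return are interior.

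Suppose she returns at a history that contains an acceptance, so that $\ell>c$. By Lemma~\ref{lem:floor}, we may credit her with $\ell$ from each naive buyer in every later round, and from each sophisticated buyer in every later round but one. There is just one other history $H_0$ at which she returns. It consists of $J+j$ rejections, and its range is $[0,h]$ with $c<h\le c+\eta^2$. Let $m$ be its sophisticated mass.

A sophisticated buyer who does not reach $H_0$ is credited with at least $c$ in all but at most $J+j+1$ rounds. The slope of $L_k$ is at most $c$. By Lemma~\ref{lem:affine}, these buyers and the continuation at $H_0$ together contribute at least
\[
\delta^{J+j+1}\big(c(\mu-m)+L_k(m)\big)\ \ge\ \delta^{J+j+1}L_k(\mu)\ \ge\ \eta\mu x-o(\eta).
\]

It remains to count naive buyers who do not reach $H_0$. The naive types below $c+\eta^2$ have total value $o(\eta)$. So we may ignore them, and $V(c,1,0)\ge V(1)-o(\eta)$. Let $T(v)\le\infty$ be the round of the $J$th rejection by naive type $v$ under $\pi$. The regret of $\pi$ on this type is at least $J\eta\delta^{T(v)}v$. By \eqref{eq:bisect}, the total regret of $\pi$ is at most $\rho+\eta^2\le2\rho$. Using \eqref{eq:bisect} again, the switch to bisection loses at most
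\[
\int_c^1\delta^{T(v)}(j\eta v+\eta^2)\,d\nu\ \le\ \frac{2j\rho}{J}+\eta^2\ =\ o(\eta).
\]
So these buyers contribute at least $V(1)-o(\eta)$. Add the two contributions and divide by $\eta$. \qed
\end{proof}

\section{Matching Equilibria}\label{sec:upper}

We now construct equilibria in the family of \cite{ppt25}, under the following condition.

\begin{assumption}\label{ass}
For a constant $K>1$, both $F^S$ and $F^N$ have densities in $[1/K,K]$, and $\mu\ge1/K$.
\end{assumption}

For the rest of the paper, $\delta$ is close enough to $1$ in terms of $K$, and constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $K$ unless stated otherwise. Put $\sigma=\eta^{1/4}$, $\xi=\eta^{1/3}$, and $B=4K^2+4$.

Section~\ref{sec:tools} gives two tools. Section~\ref{sec:desc} describes the strategies, Sections~\ref{sec:buyer} and~\ref{sec:seller} check incentives, and Section~\ref{sec:uppermain} states the conclusions.

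\subsection{Basic Structural Results}\label{sec:tools}

Fix the seller's strategy. The \emph{cost} of a plan to a sophisticated type $v$ is $v$ minus his utility. It is the expected discounted average of the price in rounds where he accepts and of $v$ in rounds where he rejects. His lowest cost is continuous, concave, and nondecreasing in $v$. The first lemma shows that threshold responses come for free.

\begin{lemma}\label{lem:threshold}
Suppose the seller posts $q$, and her later prices are at least $q$ after an acceptance and at most $q$ after a rejection. Let $D(v)$ be the gain to type $v$ from accepting rather than rejecting. Then $D(v)\le0$ for $v\le q$. If $v>q$ and $D(v)\ge0$, then $D(v')\ge D(v)$ for all $v'>v$.
\end{lemma}

\begin{proof}
A type $v\le q$ gets at most $0$ by accepting. Let $v>q$ and $D(v)\ge0$. Rejecting gives at least $\delta(v-q)$. If his best plan that starts by accepting has discounted quantity $X$, it gives at most $X(v-q)$. Hence $X\ge\delta$. By copying this plan, $v'$ gets at least $\delta(v'-v)$ more than $v$ from accepting. He gets at most $\delta(v'-v)$ more from rejecting. \qed
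\end{proof}

Thus $\inf\{v:D(v)>0\}$ is an optimal threshold for all types, and so is any indifferent type above $q$. If a type weakly prefers to reject, then some optimal threshold is at least his value. If a type above $q$ weakly prefers to accept, then some optimal threshold is at most his value.

The second lemma describes optimal price search. Let $A(\pi)$ be the payment of a buyer who accepts every price of the policy $\pi$. The proof is in Appendix~\ref{app:search}.

\begin{lemma}\label{lem:search}
Let $\pi$ be optimal for $V(\ell,h,m)$, where $m\ge0$ and $d=h-\ell>0$.
\begin{enumerate}
\item[(a)] $A(\pi)\ge(1-\xi)h$.
\item[(b)] If $d\ge\sqrt\eta\,h$, then the first price of $\pi$ is at least $\ell+\Omega\big(d^3/(h^2j^2)\big)$.
\end{enumerate}
\end{lemma}

Let $\A(\ell,h,m)$ be the convex hull of the values $A(\pi)$ over optimal $\pi$, and let $\A(h,h,m)=\{h\}$. Each of its points is attained by a lottery over two optimal policies. By compactness and continuity, $\A$ is a compact interval and has a closed graph as a function of $m$. We will use the intermediate value theorem for such correspondences: if a bounded interval-valued correspondence on an interval has a closed graph and takes both a nonpositive and a nonnegative value, then it takes the value $0$.

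\subsection{Equilibrium Description}\label{sec:desc}

Play moves between four kinds of \emph{phases}. Each has a range and prescribes the seller's prices. In all phases but the first kind, the history is live and has that range. Define
\[
\tau(\ell,h)=\max\Big\{\frac{h-\ell}{(1+\sigma)\eta},\ \frac{h}{B\eta}\Big\}.
\]
Types above $\tau(\ell,h)$ will turn out to lose more from one rejection than they can gain from lower prices within $[\ell,h]$. Shrinking the range does not increase $\tau$.

\begin{itemize}
\item $\Fix(c)$ has range $[c,c]$. The seller believes that the buyer is sophisticated with value at least $c$, and posts $c$ forever. If the phase is entered by a decision of probability zero, she believes that $v=1$.
\item $\Search(\ell,h)$ has range $[\ell,h]$. The remaining sophisticated types form an interval $[a,b)$ of mass $m$, which is empty or has $a\ge\tau(\ell,h)$. The seller follows an optimal policy for $V(\ell,h,m)$, or a lottery over two of them. The remaining sophisticated types accept every prescribed price. After a prescribed price $q>\ell$, the policy continues in $\Search(q,h)$ or $\Search(\ell,q)$. We read $\Search(h,h)$ as $\Fix(h)$. Unless we specify the lottery, any optimal policy is used.
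\end{itemize}

The other two phases are \emph{open}. An open phase has a \emph{state} $(t,h)$ with $0<h\le t$. Its range is $[0,h]$, and the remaining sophisticated types are $[0,t)$. Open phases have a parameter $\beta\in(0,1)$, which stays fixed during prescribed play. Put
\[
\alpha_1=\eta+\delta\beta,\qquad\alpha=\eta+\delta\alpha_1,\qquad r=\beta/\alpha .
\]
Then $\beta<\alpha_1<\alpha<1$ and $1-r=(1-\delta^2)(1-\beta)/\alpha$.

\begin{itemize}
\item $\Offer(t,h,\gamma)$ requires $\eta h\le\gamma\le\min(h,\beta t)$. The seller posts $h$. Sophisticated types at or above $t_0=\gamma/\alpha$ accept. Acceptance leads to $\Fix((\gamma-\eta h)/\delta)$, so they pay $\gamma$ in all. Rejection leads to $\Cut(t_0,h,\alpha_1t_0,\beta t_0)$.
\item $\Cut(t,h,p,\gamma)$ requires $\eta t+\delta\gamma\le p<h$. The seller posts $p$, and all remaining sophisticated types reject. Acceptance leads to $\Search(p,h)$. Rejection leads to $\Offer(t,p,\gamma)$.
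\end{itemize}

The next lemma, proved in Appendix~\ref{app:offer}, gives the revenue of prescribed play in these phases.

\begin{lemma}\label{lem:offer}
Let $z=\delta^2r$. The revenue from sophisticated types in $\Offer(t,h,\gamma)$ is
\begin{equation}\label{eq:R}
R(t,\gamma)=\gamma\Big(G(t)-(1-z)\sum_{n\ge0}z^nG(r^n\gamma/\alpha)\Big).
\end{equation}
This function satisfies $R(t,\beta t)\ge\beta(1-\beta)t^2/(3K^2)$ and, for $0\le\gamma'\le\gamma\le\beta t$,
\begin{equation}\label{eq:slope}
R(t,\gamma)-R(t,\gamma')\ge(\gamma-\gamma')\big(G(t)-2K\gamma/\alpha\big).
\end{equation}
The revenue from naive types in an open phase is at most $V(h)$. It is at least $V(h)-O(\rho h^2+p^2)$ in $\Cut(t,h,p,\gamma)$. If $\beta=\sqrt\eta$, it is at least $V(h)-O(\sqrt\eta\,h^2)$ in $\Offer(t,h,\gamma)$.
\end{lemma}

\paragraph{Low-Revenue Phases.}
We next attach a low-revenue phase to every state. These phases use $\beta=\sqrt\eta$, as does $R$ from now on unless stated otherwise. Define
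\[
g(t)=(1+\sigma)\eta\int_0^t\frac{v}{G(v)}\,dG(v),\qquad\gamma(t,h)=\min(h,g(t)),\qquad W(t,h)=R(t,\gamma(t,h))+V(h).
\]
Assumption~\ref{ass} gives $K^{-2}\eta t\le g(t)\le2K^2\eta t$. The following lemma is proved in Appendix~\ref{app:punish}.

\begin{lemma}\label{lem:punish}
For each state $(t,h)$ there is an open phase $\Pun(t,h)$, with revenue $\Pi(t,h)$, such that:
\begin{enumerate}
\item[(a)] If $h\le\eta^{4/5}t$, it is $\Offer(t,h,\gamma(t,h))$, and $W(t,h)-O(\sqrt\eta\,h^2)\le\Pi(t,h)\le W(t,h)$.
\item[(b)] Otherwise it is $\Cut(t,h,\eta^{4/5}t,\gamma)$ for some $\gamma\le\eta^{4/5}t/2$, and $\Pi(t,h)=W(t,h)$.
\item[(c)] Each later open phase in its prescribed play meets the requirements above, and has revenue at least the value of $W$ at its own state.
\end{enumerate}
\end{lemma}

\paragraph{Other Prices.}
Suppose the seller posts $q$ in a phase with range $[\ell,h]$. To \emph{restart} an open phase is to move to $\Pun(t,h)$. To restart any other phase is to enter it again with the same belief.

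\begin{enumerate}
\item[(R1)] If $q>h$, all types reject and the phase restarts. Acceptance leads to $\Fix(1)$.
\item[(R2)] If $q\le\ell$, the types $v\ge q$ accept and the phase restarts, or its policy continues if $q$ was prescribed. Rejection leads to $\Fix(h)$.
\item[(R3)] If $q\in(\ell,h]$ is unprescribed in a $\Search$ phase, the remaining types split at some $a'\in[a,b]$. Types in $[a',b)$ accept, which leads to $\Search(q,h)$. Types in $[a,a')$ reject, which leads to $\Search(\ell,q)$.
\item[(R4)] If $q\in(0,h]$ is unprescribed in an open phase, the remaining types split at some $t'\le t$, with $t'=t$ or $t'\ge\tau(q,h)$. Types in $[t',t)$ accept, which leads to $\Search(q,h)$. Types in $[0,t')$ reject, which leads to $\Pun(t',q)$.
\end{enumerate}

The split points and lotteries in (R3) and (R4) are chosen below. All beliefs follow Bayes' rule where it applies. Prescribed prices never leave the range of the current phase, whatever the buyer does, so Property~\ref{p:a} holds. Property~\ref{p:b} is trivial in open phases. It holds in $\Search$ phases because posting $\ell$ forever is a policy.

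\subsection{Buyer Incentives}\label{sec:buyer}

We begin with the prescribed prices of a $\Search$ phase. The next lemma concerns a single buyer's decision problem, and we also allow values above $1$ in it.

\begin{lemma}\label{lem:lock}
In $\Search(\ell,h)$, it is optimal for a sophisticated buyer with $v\ge\tau(\ell,h)$ to accept every prescribed price. His cost is therefore the expected value of $A(\pi)$.
\end{lemma}

\begin{proof}
We have $h\le B\eta v$ and $h-\ell\le(1+\sigma)\eta v$, and these persist as the range shrinks. Always accepting costs at most $h$. So it is enough to show that rejecting the current price $q$ costs at least $h$.

Every round costs at least $\ell$, so a rejection costs at least $\eta v+\delta\ell\ge\ell+\eta v/2$. This settles the case $h-\ell\le\eta v/2$.

Otherwise $h-\ell>\eta v/2\ge h/(2B)$, and Lemma~\ref{lem:search}(b) gives $q-\ell=\Omega(h/j^2)$. After a rejection, the policy is optimal for $V(\ell,q,0)$. By the same lemma, its next price $q'$ has $q'-\ell=\Omega(h/j^8)=\Omega(\eta v/j^8)$. From that round on, the buyer's cost is at least $q'$ if he accepts and at least $\ell+\eta v/2$ if he rejects. So rejecting $q$ costs at least
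\[
\eta v+\delta\ell+\Omega(\eta v/j^8)\ \ge\ \ell+\eta v\big(1-B\eta+\Omega(j^{-8})\big)\ \ge\ \ell+(1+\sigma)\eta v\ \ge\ h ,
\]
as required. \qed
\end{proof}

\begin{lemma}\label{lem:buyer}
The split points and lotteries can be chosen so that, in every phase and at every price, the behavior described above is part of a threshold rule that is optimal for all $v\in[0,1]$.
\end{lemma}

\begin{proof}
We treat (R1), (R2), and the prescribed price of $\Offer$ directly. Lemma~\ref{lem:threshold} applies in all other cases, so in those we need only check the remaining types. Lemma~\ref{lem:lock} does this for prescribed prices in $\Search$.

\emph{Rules (R1) and (R2).} Under (R1), accepting gives utility $\eta(v-q)$ and rejecting gives at least $\delta(v-h)^+$. Under (R2), rejecting gives $\delta(v-h)^+$, and accepting gives $\eta(v-q)+\delta U$ with $(v-h)^+\le U\le(v-\ell)^+$. Both rules are optimal.

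\emph{Offer.} Let $t_n=r^nt_0$, and let $v\ge t_0$ reject. While he keeps rejecting, he faces $\Cut(t_n,\cdot,\alpha_1t_n,\beta t_n)$ and then $\Offer(t_n,\alpha_1t_n,\beta t_n)$, for $n=0,1,\dots$. From the round in question, accepting costs at least $\alpha_1t_n$ in the former and exactly $\beta t_n$ in the latter. Since
\[
\alpha_1t_n=\eta t_n+\delta\beta t_n\qquad\text{and}\qquad\beta t_n=\eta t_{n+1}+\delta\alpha_1t_{n+1},
\]
waiting another round never improves these bounds for him. So his initial rejection costs at least $\eta t_0+\delta\alpha_1t_0=\gamma$. Type $t_0$ attains this by accepting the next $\Offer$. By monotonicity, rejection costs each $v<t_0$ at most $\min(v,\gamma)$. Acceptance costs $\min(\gamma,\eta h+\delta v)$. This equals $\gamma$ for $v\ge(\gamma-\eta h)/\delta$, and is at least $v$ for lower types. So $t_0$ is an optimal threshold.

\emph{Cut.} For $v\le t$, rejecting costs at most $\min(v,\eta t+\delta\gamma)\le\min(v,p)$. Accepting costs at least $\min(v,p)$.

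\emph{Rule (R3).} Suppose $a<b$. For $a'\in[a,b]$, let
\[
\Gamma(a')=\big\{\eta(a'-q)+\delta(y-x):\ x\in\A(q,h,G(b)-G(a')),\ y\in\A(\ell,q,G(a')-G(a))\big\}.
\]
By Lemma~\ref{lem:lock}, lotteries attaining $x$ and $y$ give $D(v)=\eta(v-q)+\delta(y-x)$ for all $v\ge a$. If $\Gamma(a)$ has a nonnegative element, take $a'=a$. Failing that, if $\Gamma(b)$ has a nonpositive element, take $a'=b$. Otherwise take $a'$ with $0\in\Gamma(a')$. In each case use the corresponding lotteries.

\emph{Rule (R4).} Write $\tau=\tau(q,h)$. By Lemmas~\ref{lem:lock} and~\ref{lem:search}(a), accepting costs type $\tau$ at least $\delta(1-\xi)h$, for any mass and lottery in the next phase. By the definition of $\tau$, one of the following cases applies:
\begin{align}
h-q=(1+\sigma)\eta\tau:&\qquad\delta(1-\xi)h\ge\delta q+\delta(1+\sigma-\xi B)\eta\tau\ge\eta\tau+\delta q,\label{eq:case1}\\
h=B\eta\tau:&\qquad\delta(1-\xi)h\ge B\eta\tau/2\ge\eta\tau+g(\tau).\label{eq:case2}
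\end{align}

First suppose $\tau\le t$. For $t'\in[\tau,t]$ we have $q\le B\eta t'\le\eta^{4/5}t'$. So $\Pun(t',q)$ is an $\Offer$ phase, in which type $t'$ has cost $\gamma(t',q)$. If the split is at $t'$, the possible values of $D(t')$ form the set
\[
\Gamma(t')=\big\{\eta t'+\delta\gamma(t',q)-\eta q-\delta x:\ x\in\A(q,h,G(t)-G(t'))\big\}.
\]
All elements of $\Gamma(\tau)$ are nonpositive, by \eqref{eq:case1} and \eqref{eq:case2}. If $\Gamma(t)$ has a nonpositive element, take $t'=t$ with the corresponding lottery. Otherwise take $t'\in[\tau,t)$ and a lottery that make $t'$ indifferent:
\begin{equation}\label{eq:indiff}
\eta q+\delta x=\eta t'+\delta\gamma(t',q).
\end{equation}
Either choice is optimal for the buyer by Lemma~\ref{lem:threshold}.

Now suppose $\tau>t$, and take $t'=t$. In case \eqref{eq:case1}, the utility of accepting is convex in $v$. It is $0$ at $v=q$ and at most $\delta(\tau-q)$ at $v=\tau$. So it is at most $\delta(v-q)$ on $[q,\tau]$, and rejecting gives at least this much. In case \eqref{eq:case2}, we have $q\ge(B-2)\eta\tau\ge\eta t+g(t)$. For $v\le t$, rejecting costs at most $\eta t+g(t)$ if $q\le\eta^{4/5}t$, and at most $2\eta t+\eta^{4/5}t/2$ otherwise. So it costs at most $\min(v,q)$, and accepting costs at least this much. \qed
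\end{proof}

\subsection{Seller Incentives}\label{sec:seller}

Payoffs are bounded and discounted, so it suffices to consider deviations in a single round.

\begin{lemma}\label{lem:seller}
No deviation is profitable in a $\Fix$ or $\Search$ phase. In an open phase with state $(t,h)$, every deviation earns at most $\Pi(t,h)$.
\end{lemma}

\begin{proof}
A price under (R1) or (R2) earns at most $\ell$ per unit of mass for one round and then restarts the phase. The restarted phase itself earns at least $\ell$ per unit of mass. So these prices satisfy the claim.

Under (R3), let $m_1$ and $m_0$ be the sophisticated masses that accept and reject. The seller earns
\[
\eta q(\nu[q,h)+m_1)+\delta V(q,h,m_1)+\delta V(\ell,q,m_0).
\]
We have $V(\ell,q,m_0)\le V(\ell,q,0)+qm_0$ and $V(q,h,m_1)+qm_0\le V(q,h,m)$. By \eqref{eq:bellman}, she earns at most $V(\ell,h,m)$.

Now consider (R4), and write $\gamma=\gamma(t,h)$ and $\gamma'=\gamma(t',q)\le\gamma$. The naive types who accept pay at most $\eta q\nu[q,h)+\delta V(q,h,0)$. Rejection yields at most $\delta R(t',\gamma')+\delta V(q)$. By \eqref{eq:indiff}, each sophisticated type who accepts pays $\eta t'+\delta\gamma'$. By \eqref{eq:bellman} and \eqref{eq:R}, the deviation earns at most $V(h)+S$, where
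\begin{equation}\label{eq:S}
S=(\eta t'+\delta\gamma')\big(G(t)-G(t')\big)+\delta R(t',\gamma')=\eta t'\big(G(t)-G(t')\big)+\delta R(t,\gamma').
\end{equation}
Since $\gamma=O(\eta t)$, the last factor in \eqref{eq:slope} is $(1-O(\sqrt\eta))G(t)$.

\emph{Case 1: $t'=t$ or $\gamma=g(t)$.} We claim that $S\le\delta R(t,\gamma)$. For $t'=t$ this follows from \eqref{eq:slope}. If $\gamma=g(t)$, then
\[
\gamma-\gamma'\ \ge\ g(t)-g(t')\ \ge\ (1+\sigma)\eta t'\,\frac{G(t)-G(t')}{G(t)} .
\]
The claim then follows from \eqref{eq:slope} and \eqref{eq:S}, because $\delta(1+\sigma)(1-O(\sqrt\eta))\ge1$.

So the deviation earns at most $W(t,h)-\eta R(t,\gamma)$. This suffices in case (b) of Lemma~\ref{lem:punish}. In case (a), $\eta R(t,\gamma)=\Omega(\eta\gamma t)$. This is $\Omega(h^2)$ if $\gamma=h\le g(t)$, and it is $\Omega(\eta^2t^2)=\Omega(\eta^{2/5}h^2)$ if $\gamma=g(t)$. Either way it exceeds the error $O(\sqrt\eta\,h^2)$ in that lemma.

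\emph{Case 2: $t'<t$ and $\gamma=h$.} The left side of \eqref{eq:indiff} is at most $h$, and $R(t,\gamma')\le\gamma'G(t)$. So whenever $t'<t$,
\begin{equation}\label{eq:S2}
S\le hG(t)-\eta t'G(t').
\end{equation}
As $t'\ge h/(B\eta)$, this is at most $hG(t)-\Omega(h^2/\eta)$. By \eqref{eq:slope}, $R(t,h)\ge hG(t)-O(h^2/\sqrt\eta)$. So the deviation earns at most $W(t,h)-\Omega(h^2/\eta)\le\Pi(t,h)$. \qed
\end{proof}

\subsection{Main Results}\label{sec:uppermain}

We can now show that Theorem~\ref{thm:sum} is optimal.

\begin{theorem}\label{thm:tight}
For each $K$ there is $\delta_K<1$ such that, under Assumption~\ref{ass} and for all $\delta\ge\delta_K$, some threshold PBE satisfies Properties~\ref{p:a} and~\ref{p:b} and has
\[
\Rev\ \le\ (1-\mu)\Rev^N+\big(1+(1-\delta)^{1/4}\big)\mu\Phi .
\]
\end{theorem}

\begin{proof}
Start the game in $\Pun(1,1)$. The buyer's strategy is optimal by Lemma~\ref{lem:buyer}. By Lemma~\ref{lem:punish}, every open phase that can arise has revenue at least the value of $\Pi$ at its state. So the seller's strategy is optimal by Lemma~\ref{lem:seller}. Finally, $\eta\Rev=W(1,1)\le\mu g(1)+V(1)$, and $g(1)=(1+\sigma)\eta\Phi$. \qed
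\end{proof}

Since $\Phi\le K^2$, Theorems~\ref{thm:sum} and~\ref{thm:tight} combine as follows.

\begin{corollary}\label{cor:main}
Under Assumption~\ref{ass}, the infimum of $\Rev$ over threshold PBE with Properties~\ref{p:a} and~\ref{p:b} is
\[
(1-\mu)\Rev^N+\mu\int_0^1\ln\frac1{F^S(v)}\,dv+o(1)
\]
as $\delta\to1$, uniformly in $\mu\in[1/K,1)$. The same holds for the infimum over all admissible PBE.
\end{corollary}

We turn to the best equilibria. As shown in \cite[Section 5.2]{ppt25}, a seller with commitment power earns at most $\mu R^*/(1-\delta)+(1-\mu)\Rev^N$.

\begin{theorem}\label{thm:best}
For each $K$ there are $C$ and $\delta_K<1$ such that, under Assumption~\ref{ass} and for all $\delta\ge\delta_K$, some threshold PBE satisfies Properties~\ref{p:a} and~\ref{p:b} and has
\[
\Rev\ \ge\ \big(1-C(2-\delta-\mu)\big)\Big(\frac{\mu R^*}{1-\delta}+(1-\mu)\Rev^N\Big).
\]
\end{theorem}

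\begin{proof}
Let $\kappa=C_0(\eta+1-\mu)$, where $C_0$ is large in terms of $K$. If $\kappa>1/(4K^2)$, the bound is nonpositive for large $C$, and Theorem~\ref{thm:tight} supplies the equilibrium. So assume $\kappa\le1/(4K^2)$.

Let $p^*$ be a monopoly price for $F^S$. Since $R^*\ge1/(4K)$, we have $1/(4K)\le p^*\le1-1/(4K^2)$. Start the game in $\Cut(1,1,p,\gamma)$ with parameter $\beta=1-\kappa$, where $\gamma=\alpha p^*$ and $p=\eta+\delta\gamma$. Other prices are handled by (R1)--(R4), with the phases $\Pun$ unchanged.

The requirements on the phases hold. Indeed, $\eta p\le\gamma\le\min(p,\beta)$. The states after the first $\Offer$ are $(p^*,p)$ and states of the forms $(t,\alpha_1t)$ and $(rt,\alpha_1t)$. We have $p\le p^*$ because $(1-\alpha)p^*=\delta^2\kappa p^*\ge\eta$. We have $\alpha_1\le r$ because $1-r=(1-\delta^2)\kappa/\alpha\le\delta\kappa=1-\alpha_1$.

At every state, $W(t,h)=O((\eta+1-\mu)t^2)$. The first two phases earn at least $\delta\gamma(G(1)-G(p^*))=\delta\alpha\mu R^*=\Omega(1)$. By Lemma~\ref{lem:offer}, each later open phase with parameter $1-\kappa$ earns $\Omega(\kappa t^2)$. For large $C_0$, all these revenues exceed $W\ge\Pi$. Lemmas~\ref{lem:buyer} and~\ref{lem:seller} now give a PBE, with $\Rev\ge\delta(1-\kappa)\mu R^*/\eta$. The benchmark is at most $(1+4K^2(1-\mu))\mu R^*/\eta$, which proves the bound. \qed
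\end{proof}

\section{Discussion: The Role of Naive-Justified Prices}\label{sec:discussion}

Section~\ref{sec:lower} removes two of the three conditions in \cite{ppt25}. One might hope that the presence of naive buyers makes the third unnecessary as well. It does not. Say that a PBE has the \emph{one-round} form of Property~\ref{p:a} if, at each live history, the seller's current price lies in $[\ell,h]$. We prove the following in Appendix~\ref{app:weak}.

\begin{theorem}\label{thm:weak}
Fix $K$ and $\epsilon>0$. Under Assumption~\ref{ass}, if $\delta$ is close enough to $1$ and $0<1-\mu\le(1-\delta)^3$, then some threshold PBE satisfies Property~\ref{p:b} and the one-round form of Property~\ref{p:a}, and has $\Rev\le\epsilon$.
\end{theorem}

After certain deviations, the seller in this equilibrium posts exactly $h$. Only sophisticated buyers accept, and she is then free to charge more than $h$. For continuous distributions, therefore, both \eqref{eq:old} and \eqref{eq:new} need the upper bound on prices to persist, as it does in Property~\ref{p:a} and in the proof in \cite{ppt25}.

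Two questions remain open. We do not determine the exact lowest revenue at a fixed $\delta$, where Theorem~\ref{thm:chain} is only a lower bound. We also do not know whether Corollary~\ref{cor:main} holds without bounds on the densities, although Theorem~\ref{thm:sum} needs none.

\appendix

\section{Proof of Lemma~\ref{lem:search}}\label{app:search}

Let $M=\nu[\ell,h)+m$. By \eqref{eq:bisect}, the total regret $Z$ of $\pi$ is at most $\rho hM$. By Assumption~\ref{ass}, the types in $[h-y,h]$, including the atom, have mass at least $My/(K^2d)$ for $0\le y\le d$. A subinterval of $[\ell,h)$ of length $y$ has mass at most $K^2My/d$.

\paragraph{Part (a).}
No price taker pays more than $A(\pi)$. Indeed, if his first rejection is of the price $q$, he later pays at most $q$ per round, while a buyer who always accepts pays at least $q$. Write $A(\pi)=h-y$, where $0\le y\le d$. Each type in $[h-y/2,h]$ has regret at least $y/2$. So $y^2/(4K^2d)\le\rho h$, and $y\le2K\sqrt\rho\,h\le\xi h$.

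\paragraph{Part (b).}
Write the first price as $q=\ell+xd$. We may assume $x\le1/4$. Let $\pi'$ be the continuation of $\pi$ after an acceptance. It is optimal for $V(q,h,m)$. Let $Z'\le\rho hM$ be its total regret on the types in $[q,h]$. We bound $Z-Z'$ in two ways.

Under $\pi$, each type above $\ell+d/2$ has regret at least $\eta d/4$ in the first round. So $Z\ge\eta dM/(8K^2)+\delta Z'$. Since $d\ge\sqrt\eta\,h$,
\begin{equation}\label{eq:Zlow}
Z-Z'\ \ge\ \eta M\big(d/(8K^2)-\rho h\big)\ =\ \Omega(\eta dM).
\end{equation}
In particular $x>0$, since $x=0$ would give $Z=Z'$.

For the other direction, let $s=\sqrt x\,d$, so that $q+s<h$. The prices of $\pi'$ are nonincreasing along the path on which all are rejected. Let $k\le\infty$ be the number of them that exceed $q+s$. Consider the following policy for all of $[\ell,h]$: run $\pi'$ from the start, but switch to bisection of $[\ell,q+s]$ if the first $k+1$ prices are rejected.

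Types at or above $q+s$ are treated as under $\pi'$. On types in $[q,q+s)$, regret rises by at most $\rho h$. Types below $q$ have regret at most $(1-\delta^k)q+(\eta+\rho)h$. As $\pi$ is optimal,
\[
Z-Z'\ \le\ (1-\delta^k)q\,\nu[\ell,q)+(\eta+\rho)h\,\nu[\ell,q+s).
\]
Under $\pi'$, the types in $[q,q+s)$ reject the first $k$ prices. Hence $(1-\delta^k)q\,\nu[q,q+s)\le Z'\le\rho hM$. Also $\nu[\ell,q)\le K^2\sqrt x\,\nu[q,q+s)$ and $\nu[\ell,q+s)\le2K^2\sqrt x\,M$. Therefore $Z-Z'=O(\sqrt x\,\rho hM)$. Comparing with \eqref{eq:Zlow} gives $\sqrt x=\Omega(d/(hj))$, which is the claim. \qed

\section{Proof of Lemma~\ref{lem:offer}}\label{app:offer}

\paragraph{Sophisticated Types.}
Let $t_n=r^n\gamma/\alpha$. Types in $[t_0,t)$ pay $\gamma$. Types in $[t_{n+1},t_n)$ accept $2n+2$ rounds later, so they pay $\delta^{2n+2}\beta t_n=z^{n+1}\gamma$. Summation by parts gives \eqref{eq:R}. On $[0,\gamma]$, each function $u\mapsto uG(r^nu/\alpha)$ has slope at most $2K\gamma/\alpha$, which gives \eqref{eq:slope}.

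For $\gamma=\beta t$, the types in $[r^{n+1}t,r^nt)$ pay $z^n\beta t$. The density of $G$ is at least $K^{-2}$, so
\[
R(t,\beta t)\ \ge\ \frac{\beta t^2}{K^2}\cdot\frac{1-r}{1-\delta^2r^2}.
\]
Finally, $1-\delta^2r^2\le(1-\delta^2)+2(1-r)\le3(1-r)/(1-\beta)$.

\paragraph{Naive Types.}
Prescribed play is a policy, so it earns at most $V(h)$ from naive types. Also $V(h)$ is at most their total value, so for the lower bounds it suffices to bound their total regret. The naive types below $y$ have total value at most $Ky^2$.

In $\Cut(t,h,p,\gamma)$, the types in $[p,h)$ face an optimal policy from the second round on. By \eqref{eq:bisect}, their total regret is at most $(\eta+\rho)Kh^2$. The other types have total regret at most $Kp^2$.

In $\Offer(t,h,\gamma)$, put $c_{-1}=h$ and $c_n=\alpha_1t_n\le r^nh$. The naive types in $[c_n,c_{n-1})$ first accept in round $2n+2$, and then face an optimal policy. The regret under all these policies is at most $K\rho h^2$ in total. The types still in an open phase in rounds $2n+1$ and $2n+2$ have total value at most $Kc_{n-1}^2$. So the total regret is at most
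\[
K\rho h^2+2\eta Kh^2\Big(1+\frac1{1-r}\Big).
\]
For $\beta=\sqrt\eta$ we have $1-r=\Omega(\sqrt\eta)$, so this is $O(\sqrt\eta\,h^2)$. \qed

\section{Proof of Lemma~\ref{lem:punish}}\label{app:punish}

Write $\bar h=\eta^{4/5}t$, and note that $\sqrt\eta\le\alpha\le3\sqrt\eta$. Each $\gamma\in[g(t)/2,\bar h]$ satisfies $\eta\bar h\le\gamma\le\beta t$ and $\bar h\le\gamma/\alpha$. So the first $\Offer$ phase in (a) or (b) below meets its requirements, and the state after it is valid. The same is clear when $\gamma=h\le g(t)$. The later phases meet their requirements because $\eta\alpha_1\le\beta\le\alpha_1\le r$.

\paragraph{Part (a).}
This is immediate from Lemma~\ref{lem:offer}.

\paragraph{Part (b).}
Here $W(t,h)=R(t,g(t))+V(h)$. Consider $\Cut(t,h,\bar h,\gamma)$ for $\gamma\in[g(t)/2,\bar h/2]$, which is allowed since $\eta t+\delta\gamma\le\bar h$. Its revenue is continuous in $\gamma$. Indeed, $R$ is continuous, and the naive revenue is a uniformly convergent discounted sum of terms $\eta c\,\nu[c,c')+\delta V(c,c',0)$, with endpoints continuous in $\gamma$. Moving the endpoints changes $V$ by at most the total value of the types added or removed.

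At $\gamma=g(t)/2$, the revenue is at most $g(t)G(t)/2+V(h)$, which is below $W(t,h)$ by \eqref{eq:slope}. At $\gamma=\bar h/2$, Lemma~\ref{lem:offer} shows that it is at least
\[
\Omega(\eta^{4/5}t^2)+V(h)-O(\rho t^2).
\]
This exceeds $W(t,h)=V(h)+O(\eta t^2)$. So some $\gamma$ in between gives revenue exactly $W(t,h)$.

\paragraph{Part (c).}
In case (b), let $X$ be the revenue of the second phase, $\Offer(t,\bar h,\gamma)$. By \eqref{eq:bellman},
\[
R(t,g(t))+V(h)=\eta\bar h\,\nu[\bar h,h)+\delta V(\bar h,h,0)+\delta X\le V(h)-\delta V(\bar h)+\delta X .
\]
Hence $X\ge R(t,g(t))+V(\bar h)=W(t,\bar h)$.

Every other later open phase is $\Cut(u,h',\alpha_1u,\beta u)$ with $h'\le u$, or $\Offer(u,h',\beta u)$ with $h'=\alpha_1u$. By Lemma~\ref{lem:offer}, sophisticated types pay $\Omega(\sqrt\eta\,u^2)$ in either. Naive types pay at least $V(h')-O(\rho u^2)$, since $(\alpha_1u)^2=O(\eta u^2)$. The sum exceeds $W(u,h')=V(h')+O(\eta u^2)$. \qed

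\section{Proof of Theorem~\ref{thm:weak}}\label{app:weak}

Fix $\lambda\in(0,1)$ with $2\lambda K^2\le\epsilon/2$, and let constants depend on $\lambda$ too. Repeat the construction of Theorem~\ref{thm:tight} with $g$ replaced by $\lambda g$, which we again call $g$. The revenue is then at most $(1-\mu)/\eta+2\lambda\Phi\le\epsilon$.

The verification used only that $g$ is continuous and increasing with $\Omega(\eta t)\le g(t)\le2K^2\eta t$, except in one place. This is the case $\gamma=g(t)$ and $t'<t$ of Lemma~\ref{lem:seller}. In that case $g(t)\le h\le B\eta t'$, so Lemma~\ref{lem:punish}(a) gives $\Pi(t,h)\ge W(t,h)-O(\eta^{5/2}t^2)$. It is therefore enough to arrange that
\begin{equation}\label{eq:goal}
S\le R(t,g(t))-\Omega(\eta^2t^2).
\end{equation}

If $h\le(1+\sigma)g(t)$, then $hG(t)\le R(t,g(t))+O(\sigma\eta t^2)$ by \eqref{eq:slope}. As $t'\ge g(t)/(B\eta)=\Omega(t)$, inequality \eqref{eq:S2} gives \eqref{eq:goal}. If $t'\ge(1-2\eta^{3/2})t$, then \eqref{eq:S} gives $S\le\delta R(t,g(t))+O(\eta^{5/2}t^2)$, and \eqref{eq:goal} holds again.

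\paragraph{The Modified Response.}
In the remaining case we change the response to the deviation price $q$. Move the split point to $t''=(1-\eta^{3/2})t$, and let rejection lead to $\Pun(t'',q)$. Define $x''$ by
\[
\eta q+\delta x''=\eta t''+\delta\gamma(t'',q).
\]
If $q=h$, acceptance leads to $\Fix(x'')$. If $q<h$, it leads to a new phase with range $[q,h]$, in which the seller posts $h$ and the types in $[t'',t)$ accept. Acceptance of $h$ leads to $\Fix((x''-\eta h)/\delta)$, and rejection leads to $\Search(q,h)$ with no sophisticated types. Any other price in the new phase is treated as an unprescribed price in $\Search(q,h)$ with types $[t'',t)$, and restarts lead to that $\Search$ phase. This is allowed since $t''>t'\ge\tau(q,h)$.

We first compare $x''$ with $h$. Let $x$ be the value in \eqref{eq:indiff} for the old split point, and let $m'=G(t)-G(t')=\Omega(\eta^{3/2}t)$. The naive types below $h$ have total value $O(\eta^3h^2)=O(\eta^5t^2)$. Posting $h$ forever earns $m'h$ in the problem $V(q,h,m')$. So optimality gives $m'x\ge m'h-O(\eta^5t^2)$, that is, $x\ge h-O(\eta^{7/2}t)$. Also $\delta(x''-x)\ge\eta(t''-t')\ge\eta^{5/2}t$. Hence
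\[
x''-h=\Omega(\eta^{5/2}t).
\]
The new fixed prices thus exceed $h$. They are $O(\eta t)$, so they lie below $t''$, as $\Fix$ requires.

\paragraph{Buyer Incentives.}
In the new phase, accepting $h$ costs a type $v\ge t''$ exactly $x''\le\eta t''/\delta+g(t)$. By Lemmas~\ref{lem:lock} and~\ref{lem:search}(a), rejecting costs at least
\[
\eta t''+\delta(1-\xi)h\ \ge\ \eta t''+\delta(1-\xi)(1+\sigma)g(t)\ \ge\ \eta t''/\delta+g(t).
\]
So accepting is optimal, and type $t''$ is indifferent at the price $q$ by the choice of $x''$. Lemma~\ref{lem:threshold} applies at both prices and gives optimal threshold rules. The modified continuations arise only directly after a deviation by the seller, so the buyer's comparisons elsewhere are unchanged.

\paragraph{Seller Incentives.}
Let $m=G(t)-G(t'')=\Omega(\eta^{3/2}t)$. The new phase earns $mx''+\delta V(q,h,0)$. By the proof of Lemma~\ref{lem:seller}, a deviation from it earns at most $V(q,h,m)\le mh+O(\eta^5t^2)$. This is smaller, since $m(x''-h)=\Omega(\eta^4t^2)$. For the deviation to $q$ itself, \eqref{eq:S} now holds with $t''$ in place of $t'$, which gives \eqref{eq:goal} as above.

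We have obtained a threshold PBE. The new phase posts a price in its range and earns at least $V(q,h,m)$, and the histories in $\Fix$ phases are not live. So Property~\ref{p:b} and the one-round form of Property~\ref{p:a} both hold. \qed

\end{document}
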